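\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\test}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\baru}{\bar u}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The continuum limit for multilane traffic]
{A short proof of the continuum limit\\ for dense multilane traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Holden and Risebro introduced an $N$-lane version of the
  Lighthill--Whitham--Richards traffic model and showed that, as
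  $N\to\infty$, a subsequence of its solutions converges to a weak
  solution of a degenerate convection-diffusion equation.

  We give a short proof of this theorem. Besides $L^1$ contractivity,
  which we also prove, it uses one identity for the flow between
  adjacent lanes and one entropy estimate. The proof needs neither
  initial data of bounded variation nor second derivatives of the
  velocity functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dense one-way traffic in a single lane is commonly described by the
Lighthill--Whitham--Richards equation \cite{LW,Richards}
\begin{equation*}
  u_t+(uv(u))_x=0,
\end{equation*}
in which $u(t,x)\in[0,1]$ is the density of vehicles and $v$ is a
decreasing velocity function. Holden and Risebro \cite{HR} place $N$
such lanes side by side, and let vehicles move to a faster neighboring
lane at a rate proportional to the gain in velocity. They prove that
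the resulting system of balance laws is $L^1$ contractive, and they go
on to study the limit $N\to\infty$.

In this limit, lanes of width $h=1/N$ fill the interval $0\le y\le1$,
the rate constant is $1/h^2$, and the lane centered at $y_i$ has
velocity $-k(y_i)g(u)$, with $k$ positive and $g$ increasing. Put
$f(u)=-ug(u)$. According to \cite[Theorem~4.2]{HR}, a subsequence of
the densities converges in $C([0,\infty);L^1)$ to a weak solution of
\begin{equation}\label{eq:limit}
  u_t+kf(u)_x+(k'f(u))_y=\big(k\,u\,g(u)_y\big)_y
\end{equation}
with no flow through $y=0$ and $y=1$. Moreover, $uu_y\in L^2$, and
$u^2$ is H\"older continuous in $y$ with values in $L^2$. The original
argument rests on a $BV$ bound across the lanes, a Lipschitz bound in
time, two expansions of the source term, several quadratic and cubic
bounds on difference quotients, and a Taylor expansion of $g$.

We give a simpler proof. If two adjacent lanes have the same velocity
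function, then it is the denser lane that loses vehicles. Treating the
variation of $k$ as a perturbation of this case, we find that the
rescaled flow from lane $i$ to lane $i+1$ is exactly
\begin{equation*}
  J_i=-k_i\max\{u_i,u_{i+1}\}\,Dg(u_i)-\theta_i\,g(u_{i+1})\,Dk_i .
\end{equation*}
Here $D$ is the forward difference quotient, and $\theta_i$ lies
between $u_i$ and $u_{i+1}$. This formula already has the form of the
lateral flux in \eqref{eq:limit}. It leads at once to an entropy
estimate, and that estimate, together with contractivity, gives both
compactness and the limit equation. The outcome is
Theorem~\ref{thm:main}. It contains the theorem of Holden and Risebro,
and it dispenses with their assumptions $u_0\in BV$, $k\in C^2$ and
$k'(0)=k'(1)=0$.

The general tools that we use are known. Contractivity is
\cite[Theorem~3.3]{HR}. Our proof of it combines Kru\v{z}kov's
doubling of variables \cite{Kruzkov} with the monotonicity familiar
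from difference schemes \cite{CM}; see \cite{HN} for comparison
principles for general weakly coupled systems. An entropy estimate,
with the entropy $u^2/2$, appears in \cite{HR}, and the use of such
estimates in place of $BV$ bounds is standard for finite volume
schemes \cite{EGH}. Droniou and Eymard \cite{DE} use an energy
inequality and convexity to turn weak convergence into strong
convergence, uniformly in time, and our proof of equicontinuity is a
variant of that idea. For extensions of the model with a fixed number
of lanes, see \cite{GR,FGR,AHV}. We know of no proof of the continuum
limit other than that of \cite{HR}.

Section~\ref{sec:multi} treats the model with $N$ lanes.
Section~\ref{sec:infty} contains the passage to the limit, and closes
with an example on the role of the hypothesis on $g'$. Numbered
references to \cite{HR} are to the arXiv version of December 2018.

\section{The model with $N$ lanes}\label{sec:multi}

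Let $v_1,\dots,v_N$ be non-increasing Lipschitz functions on $[0,1]$
with $v_i(1)=0$, and set $f_i(u)=uv_i(u)$. With $z^\pm=\max\{\pm z,0\}$,
define
\begin{equation*}
  S_i(a,b)=\big(v_{i+1}(b)-v_i(a)\big)^+a-\big(v_{i+1}(b)-v_i(a)\big)^-b,
  \qquad i=1,\dots,N-1,
\end{equation*}
and $S_0=S_N=0$. Given $K>0$, the model for $u=(u_1,\dots,u_N)$ is
\begin{equation}\label{eq:system}
  \partial_tu_i+\partial_xf_i(u_i)=R_i(u)
  :=K\big(S_{i-1}(u_{i-1},u_i)-S_i(u_i,u_{i+1})\big).
\end{equation}
We extend $f_i$ and $S_i$ to all real arguments by replacing each
argument by the nearest point of $[0,1]$. Corollary~\ref{cor:basic}
shows that densities never leave this interval.

\begin{definition}\label{def:entropy}
  A function $u\in C([0,\infty);L^1_{\mathrm{loc}}(\R;\R^N))$, bounded
  on bounded time intervals, is an entropy solution of
  \eqref{eq:system} with data $u_{i,0}=u_i(0,\dott)$ if
  \begin{equation}\label{eq:entropy}
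    \partial_t\eta(u_i)+\partial_xq_i(u_i)\le\eta'(u_i)R_i(u)
    \quad\text{in $\mathcal D'((0,\infty)\times\R)$}
  \end{equation}
  for all $i$ and all convex $\eta\in C^1(\R)$, where $q_i'=\eta'f_i'$
  and $q_i(0)=0$.
\end{definition}

The choices $\eta(u)=\pm u$ show that \eqref{eq:system} holds weakly.
For fixed $N$ and data in $L^1\cap L^\infty$, there is a unique entropy
solution, and it lies in $C([0,\infty);L^1)$. This is true of any
weakly coupled system with Lipschitz fluxes and Lipschitz sources that
vanish at $u=0$; see \cite{HKR,HKLR}. We quote this fact only to have
the solutions at hand, and take no estimate from it.

\begin{theorem}\label{thm:compare}
  Let $M$ be a common Lipschitz constant of $f_1,\dots,f_N$. Any two
  entropy solutions $u$ and $\baru$ satisfy, for $t\ge0$ and
  $-\infty\le\alpha<\beta\le\infty$,
  \begin{equation}\label{eq:compare}
    \sum_{i=1}^N\int_\alpha^\beta(u_i-\baru_i)^+(t,x)\,dx
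    \le\sum_{i=1}^N\int_{\alpha-Mt}^{\beta+Mt}
    (u_{i,0}-\baru_{i,0})^+(x)\,dx .
  \end{equation}
\end{theorem}

\begin{proof}
  The function $S_i(a,b)$ is non-decreasing in $a$ and non-increasing
  in $b$, because this is true of each of its two terms. For
  $u,\baru\in\R^N$, let $H_i=1$ if $u_i>\baru_i$, and $H_i=0$
  otherwise. Summation by parts gives
  \begin{multline}\label{eq:sign}
    \sum_{i=1}^NH_i\big(R_i(u)-R_i(\baru)\big)\\
    =K\sum_{i=1}^{N-1}(H_{i+1}-H_i)
    \big(S_i(u_i,u_{i+1})-S_i(\baru_i,\baru_{i+1})\big)\le0 .
  \end{multline}
  Indeed, if $H_{i+1}-H_i=1$, then $u_i\le\baru_i$ and
  $u_{i+1}>\baru_{i+1}$, so the last factor is non-positive. The case
  $H_{i+1}-H_i=-1$ is symmetric.

  By approximation, \eqref{eq:entropy} holds for $\eta=(\dott-c)^+$
  and $\eta=(c-\dott)^+$, with $\eta'(c)=0$. Apply the first to
  $u_i=u_i(t,x)$ with $c=\baru_i(s,z)$, and the second to
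  $\baru_i=\baru_i(s,z)$ with $c=u_i(t,x)$, using one test function
  $\psi(t,x,s,z)\ge0$. When we add, the sources combine to the
  left-hand side of \eqref{eq:sign} and may be dropped. Thus
  \begin{equation*}
    \int\sum_{i=1}^NH_i\Big[(u_i-\baru_i)(\psi_t+\psi_s)
    +\big(f_i(u_i)-f_i(\baru_i)\big)(\psi_x+\psi_z)\Big]
    \,dt\,dx\,ds\,dz\ge0 .
  \end{equation*}
  Take $\psi=\test(t,x)\rho_\eps(t-s,x-z)$ with a mollifier
  $\rho_\eps$, and let $\eps\to0$. We obtain $P_t+Q_x\le0$, where
  $P=\sum_i(u_i-\baru_i)^+$ and $Q=\sum_iH_i(f_i(u_i)-f_i(\baru_i))$
  are now evaluated at a single point. Since $\abs{Q}\le MP$,
  integration over the trapezoid with base $[\alpha-Mt,\beta+Mt]$ and
  top $[\alpha,\beta]$ gives \eqref{eq:compare}. Unbounded intervals
  follow by monotone convergence.
\end{proof}

\begin{corollary}\label{cor:basic}
  If all $u_{i,0}$ take values in $[0,1]$, then so do all $u_i$. If all
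  $u_{i,0}$ vanish for $\abs{x}>r$, then all $u_i(t,\dott)$ vanish for
  $\abs{x}>r+Mt$. For any two solutions,
  \begin{equation}\label{eq:contraction}
    \sum_{i=1}^N\norm{u_i(t)-\baru_i(t)}_{L^1(\R)}
    \le\sum_{i=1}^N\norm{u_{i,0}-\baru_{i,0}}_{L^1(\R)} .
  \end{equation}
\end{corollary}

\begin{proof}
  Since $S_i(0,0)=S_i(1,1)=0$, the constants $0$ and $1$ are solutions,
  and comparison with them gives the first two claims. For the third,
  interchange $u$ and $\baru$ in \eqref{eq:compare} and add.
\end{proof}

\begin{remark}
  In \cite[Corollary~3.4]{HR} it is also stated that
  $\sum_i\norm{u_{i+1}(t)-u_i(t)}_{L^1}$ is bounded by its initial
  value. This fails in general, since lanes with equal initial
  densities and different velocity functions need not keep equal
  densities. The proof below requires no bound of this kind.
\end{remark}

\section{Infinitely many lanes}\label{sec:infty}

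Set $\Omega=\R\times[0,1]$ and $\Omega_T=[0,T]\times\Omega$. We assume
throughout that
\begin{equation}\label{eq:hyp}
  \begin{aligned}
    &\text{$k$ is Lipschitz on $[0,1]$, and $k_*:=\min k>0$;}\\
    &\text{$g$ is Lipschitz and strictly increasing on $[0,1]$,
      $g(0)=-1$, $g(1)=0$;}\\
    &\text{$u_0\in L^1(\Omega)$, and $0\le u_0\le1$.}
  \end{aligned}
\end{equation}
Define
\begin{equation*}
  f(u)=-ug(u),\qquad \Phi(u)=\int_0^us\,g'(s)\,ds,\qquad
  \eta(u)=\int_0^u(1+g(s))\,ds .
\end{equation*}
Then $\Phi$ is Lipschitz and strictly increasing, $\eta$ is strictly
convex, and $0\le\eta(u)\le u$.

Let $h=1/N$, $y_i=(i-\frac12)h$ and $k_i=k(y_i)$. Lane $i$ occupies the
interval $(i-1)h\le y<ih$. We let $(u_i)$ be the entropy solution of
\eqref{eq:system} with
\begin{equation*}
  v_i(u)=-k_i\,g(u),\qquad K=\frac1{h^2},\qquad
  u_{i,0}(x)=\frac1h\int_{(i-1)h}^{ih}u_0(x,y)\,dy ,
\end{equation*}
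and write $g_i=g(u_i)$. The constant $M$ of Theorem~\ref{thm:compare}
can be taken independent of $N$. The letter $C$ denotes constants that
may depend on $k$, $g$, $u_0$ and a fixed final time $T$, but not on
$N$.

For any $a_1,\dots,a_N$ we put $a_{N+1}=a_N$ and
$Da_i=(a_{i+1}-a_i)/h$. The step functions of $y$ that equal $a_i$ and
$Da_i$ in lane $i$ are denoted $a^h$ and $Da^h$. In particular,
$u^h(t,x,y)$ is the density whose limit we seek. Averaging over lanes
does not increase $L^1$ distances, so by \eqref{eq:contraction} the
solutions generated by two data $u_0$ and $\baru_0$ satisfy
\begin{equation}\label{eq:data}
  \norm{u^h(t)-\baru^h(t)}_{L^1(\Omega)}\le\norm{u_0-\baru_0}_{L^1(\Omega)}.
\end{equation}

Let $J_i=S_i(u_i,u_{i+1})/h$. Then $R_i=(J_{i-1}-J_i)/h$ and
$J_0=J_N=0$, whence $\sum_iR_i\test_i=\sum_iJ_iD\test_i$. For Lipschitz
functions $\test_i(t,x)$ with compact support, the weak form of
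\eqref{eq:system} therefore reads
\begin{equation}\label{eq:weakN}
  \int_\Omega u^h\test^h\,\Big|_{t=0}^{t=\tau}
  =\int_{\Omega_\tau}\big(u^h\test^h_t+k^hf(u^h)\test^h_x
  +J^hD\test^h\big).
\end{equation}

\begin{lemma}\label{lem:flux}
  Let $m_i=\max\{u_i,u_{i+1}\}$. There are $\theta_i$ and $\mu_i$
  between $u_i$ and $u_{i+1}$ such that
  \begin{equation}\label{eq:flux}
    J_i=-k_im_iDg_i-\theta_ig_{i+1}Dk_i,\qquad D\Phi(u_i)=\mu_iDg_i .
  \end{equation}
\end{lemma}

\begin{proof}
  For $i=N$ all terms vanish. For $i<N$, set
  $\ell(z)=u_iz^+-u_{i+1}z^-$. Then $J_i=\ell(z_1+z_2)$ with
  $z_1=-k_iDg_i$ and $z_2=-g_{i+1}Dk_i$. Since $z_1$ has the sign of
  $u_i-u_{i+1}$, we have $\ell(z_1)=m_iz_1$. Since $\ell$ is piecewise
  linear with slopes $u_i$ and $u_{i+1}$, we have
  $\ell(z_1+z_2)=\ell(z_1)+\theta_iz_2$. The second identity is the
  mean value theorem for the integral of $s\,g'(s)$ from $u_i$ to
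  $u_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:energy}
  For $0\le\tau\le T$,
  \begin{equation}\label{eq:energy}
    \int_\Omega\eta(u^h(\tau))
    +\frac{k_*}2\int_{\Omega_\tau}m^h(Dg^h)^2
    \le\int_\Omega\eta(u^h(0))+C\tau ,
  \end{equation}
  and consequently
  \begin{equation}\label{eq:bounds}
    \int_{\Omega_T}m^h(Dg^h)^2\le C,\qquad
    \int_{\Omega_\tau}\big(|J^h|+|D\Phi(u^h)|\big)\le C\sqrt\tau .
  \end{equation}
\end{lemma}

\begin{proof}
  Integrate \eqref{eq:entropy} over $[0,\tau]\times\R$, which is
  allowed because $\eta(u_i)$, $q_i(u_i)$ and $R_i(u)$ are integrable.
  Summing over $i$ and using $D\eta'(u_i)=Dg_i$, we get
  \begin{equation*}
    \int_\Omega\eta(u^h(\tau))-\int_\Omega\eta(u^h(0))
    \le\int_{\Omega_\tau}J^hDg^h .
  \end{equation*}
  By \eqref{eq:flux} and Young's inequality,
  \begin{equation*}
    J_iDg_i\le-k_*m_i(Dg_i)^2+Cm_i\abs{Dg_i}
    \le-\frac{k_*}2m_i(Dg_i)^2+Cm_i .
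  \end{equation*}
  Moreover, $\int_\Omega m^h\le2\int_\Omega u^h\le2\norm{u_0}_{L^1}$ by
  \eqref{eq:data} with $\baru_0=0$. This proves \eqref{eq:energy}, and
  with it the first bound in \eqref{eq:bounds}. The second follows from
  $\abs{J_i}+\abs{D\Phi(u_i)}\le Cm_i(\abs{Dg_i}+1)$, the
  Cauchy--Schwarz inequality and $\int_{\Omega_\tau}m^h\le C\tau$.
\end{proof}

\begin{lemma}\label{lem:compact}
  For every $T>0$, the family $\{u^h\}$ is relatively compact in
  $C([0,T];L^1(\Omega))$.
\end{lemma}

\begin{proof}
  By \eqref{eq:data}, total boundedness of the family is preserved
  under $L^1$ limits of the data. We may therefore assume that $u_0$ is
  Lipschitz and has compact support. By Corollary~\ref{cor:basic},
  there is an $r$ such that all $u^h$ vanish for $\abs{x}>r$ and
  $t\le T+1$. We use Lemma~\ref{lem:energy} with final time $T+1$, let
  $0<\tau\le1$, and verify the two conditions of the Arzel\`a--Ascoli
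  theorem.

  \emph{Equicontinuity.} The functions $\test_i(x)=\eta'(u_{i,0}(x))$
  have compact support, and $\partial_x\test_i$ and $D\test_i$ are
  bounded independently of $N$. Hence, by \eqref{eq:weakN} and
  \eqref{eq:bounds},
  \begin{equation*}
    \Big|\int_\Omega\eta'(u^h(0))\big(u^h(\tau)-u^h(0)\big)\Big|
    \le C\sqrt\tau .
  \end{equation*}
  Put $B(a,b)=\eta(b)-\eta(a)-\eta'(a)(b-a)$. The last inequality and
  \eqref{eq:energy} give
  $\int_\Omega B(u^h(0),u^h(\tau))\le C\sqrt\tau$. As $B$ is continuous
  on $[0,1]^2$ and positive off the diagonal, for each $\eps>0$ there
  is a $C_\eps$ with $\abs{b-a}\le\eps+C_\eps B(a,b)$. Applying
  \eqref{eq:contraction} to the solution and its translate in time, we
  conclude that, for all $t\ge0$,
  \begin{equation}\label{eq:modulus}
    \begin{aligned}
      \norm{u^h(t+\tau)-u^h(t)}_{L^1(\Omega)}
      &\le\norm{u^h(\tau)-u^h(0)}_{L^1(\Omega)}\\
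      &\le\omega(\tau):=\inf_{\eps>0}\big(2r\eps+CC_\eps\sqrt\tau\big).
    \end{aligned}
  \end{equation}
  The function $\omega$ is non-decreasing, independent of $N$, and
  tends to $0$ with $\tau$.

  \emph{Compactness at a fixed time.} By \eqref{eq:data} with
  $\baru_0(x,y)=u_0(x+\xi,y)$ and $\xi\to0$, the total variation of
  $\Phi(u^h(s))$ in $x$ is at most $C$. Its total variation in $y$ is
  $\int_\Omega|D\Phi(u^h(s))|$, whose integral over $0\le s\le T+1$ is
  at most $C$ by \eqref{eq:bounds}. So for every $h$ and $t\le T$,
  there is an $s\in[t,t+\tau]$ for which $u^h(s)$ belongs to
  \begin{equation*}
    \mathcal A_\tau=\big\{w\colon\Omega\to[0,1]\;\big|\;
    \text{$w=0$ for $\abs{x}>r$, and $\abs{\Phi(w)}_{BV}\le C/\tau$}\big\}.
  \end{equation*}
  This set is relatively compact in $L^1(\Omega)$, because $BV$ embeds
  compactly in $L^1$ on a rectangle and $\Phi^{-1}$ is continuous. By
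  \eqref{eq:modulus}, every $u^h(t)$ lies within $\omega(\tau)$ of
  $\mathcal A_\tau$. Since $\tau$ is arbitrary, the functions $u^h(t)$
  form a totally bounded subset of $L^1(\Omega)$.
\end{proof}

\subsubsection*{Convergence}
By Lemma~\ref{lem:compact} and a diagonal argument, there is a sequence
$h\to0$ along which $u^h\to u$ in $C([0,T];L^1(\Omega))$ for every $T$.
We show that $u$ solves \eqref{eq:limit} in the following sense.

\begin{definition}\label{def:weak}
  A function $u\in C([0,\infty);L^1(\Omega))$ with values in $[0,1]$ is
  a weak solution of \eqref{eq:limit} with data $u_0$ if, for every
  $T>0$, we have $\Phi(u)_y\in L^2(\Omega_T)$ and
  \begin{equation}\label{eq:weak}
    \int_{\Omega_T}\Big(u\test_t+kf(u)\test_x
    +\big(k'f(u)-k\Phi(u)_y\big)\test_y\Big)
    =\int_\Omega u(T)\test(T)-\int_\Omega u_0\test(0)
  \end{equation}
  for all smooth $\test$ on $\Omega_T$ that vanish for large $\abs{x}$.
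\end{definition}

The test functions need not vanish at $y=0$ and $y=1$, so
\eqref{eq:weak} includes the condition that no vehicles cross the edges
of the road.

Let $\delta_i=\abs{u_{i+1}-u_i}$. Since $u^h\to u$ in $L^1(\Omega_T)$
and translation is continuous in $L^1$, we have $\delta^h\to0$ in
$L^1(\Omega_T)$. Thus $\theta^h$ and the step function with values
$u_{i+1}$ also tend to $u$ in $L^1(\Omega_T)$. Rewrite \eqref{eq:flux}
as
\begin{equation}\label{eq:three}
  J_i=-k_iD\Phi(u_i)-\theta_ig_{i+1}Dk_i-k_i(m_i-\mu_i)Dg_i ,
\end{equation}
and consider the three terms in turn.

First, $\abs{D\Phi(u_i)}\le\sqrt{m_i}\abs{Dg_i}$, so $D\Phi(u^h)$ is
bounded in $L^2(\Omega_T)$ by \eqref{eq:bounds}. For $y<1-h$ it is the
difference quotient of $\Phi(u^h)$ in $y$, so it tends to $\Phi(u)_y$
in distributions. Hence $\Phi(u)_y\in L^2(\Omega_T)$, and
$D\Phi(u^h)\rightharpoonup\Phi(u)_y$ weakly in $L^2(\Omega_T)$.

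Second, $Dk^h\to k'$ boundedly and almost everywhere. The second term
therefore tends to $-ug(u)k'=k'f(u)$ in $L^1(\Omega_T)$.

Third, $0\le m_i-\mu_i\le\delta_i\le\sqrt{\delta_im_i}$. The
$L^1(\Omega_T)$ norm of the last term is thus at most
\begin{equation*}
  C\Big(\int_{\Omega_T}\delta^h\Big)^{1/2}
  \Big(\int_{\Omega_T}m^h(Dg^h)^2\Big)^{1/2}\longrightarrow0 .
\end{equation*}

Now take $\test_i(t,x)=\test(t,x,y_i)$ and $\tau=T$ in
\eqref{eq:weakN}. The functions $k^h$, $\test^h$, $\test^h_t$ and
$\test^h_x$ converge uniformly, and $u^h(0)\to u_0$ in $L^1(\Omega)$.
Also $D\test^h\to\test_y$ boundedly, almost everywhere and in
$L^2(\Omega_T)$. Inserting \eqref{eq:three} and letting $h\to0$, we
obtain \eqref{eq:weak}. This proves the first part of the main theorem.

\begin{theorem}\label{thm:main}
  Assume \eqref{eq:hyp}. There is a sequence $N_j\to\infty$ such that,
  with $h_j=1/N_j$,
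  \begin{equation*}
    u^{h_j}\to u\quad\text{in $C([0,\infty);L^1(\Omega))$,}
  \end{equation*}
  that is, in $L^1(\Omega)$ uniformly on bounded time intervals. The
  limit $u$ is a weak solution in the sense of
  Definition~\ref{def:weak}.

  If in addition $g'\ge c>0$, then for every $T>0$ we have
  $uu_y:=\frac12(u^2)_y\in L^2(\Omega_T)$ and
  $\Phi(u)_y=g'(u)\,uu_y$, and
  \begin{equation}\label{eq:holder}
    \norm{u^2(y_1)-u^2(y_2)}^2_{L^2([0,T]\times\R)}\le C\abs{y_1-y_2},
    \qquad y_1,y_2\in[0,1].
  \end{equation}
\end{theorem}

\begin{proof}
  Only the second part remains. We have $\Phi(u)=\Psi(u^2)$, where
  $\Psi(s)=\Phi(\sqrt s)$ has derivative $\frac12g'(\sqrt s)$. Thus
  both $\Psi$ and $\Psi^{-1}$ are Lipschitz. The chain rule gives
  $(u^2)_y\in L^2(\Omega_T)$ and $\Phi(u)_y=g'(u)\,uu_y$, the product
  being read as zero where $uu_y=0$. Hence $u^2$ lies in
  $H^1(0,1;L^2([0,T]\times\R))$, and its continuous representative
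  satisfies \eqref{eq:holder} by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
  With $\Phi(u)_y=g'(u)\,uu_y$, the identity \eqref{eq:weak} is that of
  \cite[Definition~4.1]{HR}, so Theorem~\ref{thm:main} contains
  \cite[Theorem~4.2]{HR}. Lipschitz velocities, $0\le u_0\le1$ and
  $g'>0$ are standing assumptions in \cite{HR}, and the proof there
  uses a positive lower bound for $g'$. That bound is not repeated in
  the statement of \cite[Theorem~4.2]{HR}. The following example shows
  that the conclusion $uu_y\in L^2$ can fail without it.
\end{remark}

\subsection{An example}
Take $k\equiv1$ and $g(s)=4(s-\frac12)^3-\frac12$, let $u_0$ be the
indicator function of $[-2,2]\times[0,\frac12]$, and put $T=1/M$. By
\eqref{eq:compare}, applied to translates in $x$, any limit $u$ equals
a function $w(t,y)$ for $\abs{x}<1$ and $t\le T$. By \eqref{eq:weak},
$w_t=\Phi(w)_{yy}$ with zero flux at $y=0,1$, and so
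$\int_0^1w\,dy=\frac12$.

Suppose that $ww_y\in L^2$. For $\eps<\frac14$, choose $\zeta\in C^2$
with $0\le\zeta''\le2/\eps$ and $\zeta(s)=|s-\frac12|$ for
$|s-\frac12|\ge\eps$. Then $\zeta'(w)$ is a Lipschitz function of
$w^2$, and hence lies in $L^2(0,T;H^1(0,1))$. As in \cite{AL}, we
integrate the convexity inequality
\begin{equation*}
  \zeta(w(t+\sigma))-\zeta(w(t))\ge\zeta'(w(t))\big(w(t+\sigma)-w(t)\big)
\end{equation*}
over $[0,\tau]\times[0,1]$, use the equation, divide by $\sigma$ and
let $\sigma\downarrow0$. For $\tau<T$ this gives
\begin{equation*}
  \int_0^1\zeta(w(\tau))\,dy
  \ge\frac12-\int_0^\tau\!\!\int_0^1\zeta''(w)g'(w)\,w\,w_y^2\,dy\,dt
  \ge\frac12-C\eps\norm{ww_y}_{L^2}^2 ,
\end{equation*}
since $g'\le12\eps^2$ and $w\ge\frac14$ wherever $\zeta''(w)\ne0$.
Letting $\eps\to0$, we find $\int_0^1|w(\tau)-\frac12|\,dy\ge\frac12$,
so $w(\tau)$ takes only the values $0$ and $1$. For almost every $\tau$
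it is also continuous in $y$, because $\Phi(w(\tau))\in H^1(0,1)$. It
is then identically $0$ or $1$, although its mean is $\frac12$. This
contradiction shows that $uu_y\notin L^2(\Omega_T)$.

\end{document}
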